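\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{W^{1,p}_0(B_1)}

\title[Radial mountain pass solutions]{Radial mountain pass solutions for nonsmooth functionals without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mountain pass level of a subcritical functional $\int j(u,|\nabla u|)-G(|x|,u)$ on a ball is attained by a radially decreasing $C^1$ solution, with no sign or natural growth condition on $j_s$. If $G$ does not depend on $x$, the mountain pass geometry alone suffices. An explicit semi-linear problem with no nontrivial solution shows how much dependence on $x$ can be allowed.
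\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $B_1$ be the unit ball of $\R^N$. We look for radially symmetric and decreasing solutions of
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
-\operatorname{div}\Big(j_t(u,|\nabla u|)\dfrac{\nabla u}{|\nabla u|}\Big)+j_s(u,|\nabla u|)=g(|x|,u)&\text{in }B_1,\\
u=0&\text{on }\partial B_1,
\end{cases}
\end{equation}
at the mountain pass level \cite{AR} of the functional
\[
f(u)=J(u)-\Phi(u),\qquad J(u)=\int_{B_1}j(u,|\nabla u|)\,dx,\qquad \Phi(u)=\int_{B_1}G(|x|,u)\,dx ,
\]
which in general is only lower semi-continuous. Squassina \cite[Theorem 1.2]{S1} found such a solution in $H^1_0\cap L^\infty(B_1)$ by extending Van Schaftingen's symmetric minimax principle \cite{VS} to the nonsmooth setting. His proof rests on the Palais--Smale condition established in \cite{PS1}. It therefore needs quadratic growth of $j(s,\cdot)$, the natural growth $|j_s|\le\beta(|s|)t^2$, the sign condition $sj_s\ge0$ for large $|s|$, a subcritical power bound on $g$, and Ambrosetti--Rabinowitz conditions on both $j$ and $g$.

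The closest later results we know are \cite{S2,PS2}. In \cite{S2} the monotonicity trick of Struwe and Jeanjean \cite{St,Je} is given a symmetric form for continuous functionals. With it, Pellacci and Squassina \cite{PS2} removed the Ambrosetti--Rabinowitz conditions for an analogous problem on $\R^N$, with an autonomous $g\ge0$ and a potential. They assume $\alpha t^p\le j\le\beta t^p$, $|j_s|\le\beta t^p$ and $sj_s\ge0$. Particular departures from the sign condition, on general domains, are treated in \cite{ABO,LSZ}. For the Laplacian with autonomous $g$, the use of the Pohozaev identity in place of the Ambrosetti--Rabinowitz condition goes back to \cite{FLN}, where $\liminf_{s\to\infty}g(s)/s>\lambda_1$ serves to control solutions near the boundary. For general superlinear $g(x,s)$, existence is known for almost every value of a parameter in front of $g$; see \cite{SZ,MS}.

Theorem~\ref{main} below removes the sign and natural growth conditions on $j_s$ from the theorem of \cite{S1}, and gives a solution in $C^1(\overline{B_1})$. If $g$ is independent of $x$, or depends on it mildly, the theorem also needs no upper bound on $j$, no Ambrosetti--Rabinowitz condition and no superlinearity at infinity. To our knowledge this last point is new even for the Laplacian. For arbitrary monotone dependence on $|x|$, the conclusion holds for almost every value of a parameter (Theorem~\ref{ae}), but it can fail for a given value (Theorem~\ref{sharp}).

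We do not prove a Palais--Smale condition for $f$ on the Sobolev space. We show instead that the mountain pass level is the limit of the levels on the convex sets $K_L$ of radially decreasing $L$-Lipschitz functions. Critical points on $K_L$ satisfy an energy identity in which $j_s$ cancels, and this identity shows that, for well chosen critical points, the constraint is inactive when $L$ is large. Minimax theory on convex sets is classical \cite{Sz}, and cones of monotone radial functions were used for Neumann problems in \cite{ST,BNW}.

\subsection{The main results}
Let $N\ge2$, $1<p<N$, $p^*=Np/(N-p)$ and $\R^+=[0,\infty)$. Monotonicity is meant in the weak sense.

\subsubsection{Assumptions on $j$}
The function $j=j(s,t)$ belongs to $C^1(\R\times\R^+)$ and, for some $\alpha_0>0$ and all $s$,
\begin{gather}
j(s,\cdot)\text{ is strictly convex},\qquad j(s,0)=j_t(s,0)=0,\qquad j(|s|,\cdot)\le j(s,\cdot),\label{j1}\\
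j(s,t)\ge\alpha_0t^p\quad\text{for }t\ge1.\label{j2}
\end{gather}

\subsubsection{Assumptions on $g,G$}
The function $g:(0,1)\times\R\to\R$ is Carath\'eodory and bounded on bounded sets, and $g(r,0)=0$. With $G(r,s)=\int_0^sg(r,\zeta)\,d\zeta$, we assume
\begin{gather}
g(\cdot,s)\text{ is decreasing for every }s\ge0,\qquad G(r,s)\le G(r,|s|),\label{g1}\\
G(r,s)=o(|s|^{p^*})\quad\text{as }|s|\to\infty,\text{ uniformly in }r.\label{g2}
\end{gather}
Then $\Phi$ is continuous on $L^{p^*}(B_1)$ and $f:\W\to\R\cup\{+\infty\}$ is well defined. Its mountain pass level is
\[
c=\inf_{\gamma\in\Gamma}\sup_{\tau\in[0,1]}f(\gamma(\tau)),\qquad
\Gamma=\{\gamma\in C([0,1],\W):\gamma(0)=0,\ f(\gamma(1))<0\}.
\]
We say that $f$ has the \emph{mountain pass geometry} if it takes a negative value and $c>0$. By Sobolev's inequality, $c>0$ holds for instance if \eqref{j2} is true for all $t\ge0$ and $G(r,s)=o(|s|^p)$ uniformly as $s\to0$.

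\subsubsection{Joint assumptions on $j$ and $g$}
Denote by
\[
\bar g(r,s)=Nr^{-N}\int_0^rg(\rho,s)\rho^{N-1}d\rho
\]
the mean of $g(|\cdot|,s)$ over the ball $B_r$. We shall require \emph{one} of two conditions.

\smallskip\noindent
{\bf (A)} There are $\mu,\delta,s_0,C>0$ and a continuous function $\alpha$ such that $j(s,t)\le\alpha(s)(1+t^N)$ for $s\ge0$ and
\[
\mu j-sj_s-tj_t\ge\delta t^p-C,\qquad \mu G\le sg+C\qquad\text{for }s\ge s_0 .
\]
{\bf (B)} There are $0\le\kappa<\nu$, $R\in(0,1]$ and $s_0,C>0$ such that $f$ takes a negative value on $W^{1,p}_0(B_R)$, $tj_t\ge\nu j-C$ for $s\ge0$, and
\begin{equation}\label{B}
N\big(\bar g(r,s)-g(r,s)\big)\le\kappa\,\bar g(r,s)\qquad\text{for }r<R,\ s\ge s_0 .
\end{equation}
By convexity, $\nu=1$ is always admissible. For $j=t^p/p$ one can take $\nu=p$.

\subsubsection{Statements}

\begin{theorem}\label{main}
Assume \eqref{j1}--\eqref{g2}, the mountain pass geometry, and either {\rm(A)} or {\rm(B)}. Then \eqref{P} has a nonnegative, radially symmetric and decreasing distributional solution $u\in C^1(\overline{B_1})$ with $f(u)=c$.

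In particular, if $g$ does not depend on $x$, this conclusion follows from \eqref{j1}--\eqref{g2} and the mountain pass geometry alone.
\end{theorem}

The last assertion is case (B) with $\kappa=0$ and $\nu=R=1$.

\begin{theorem}\label{ae}
Assume \eqref{j1}--\eqref{g2}, and let $f_\lambda=\lambda J-\Phi$ have the mountain pass geometry for all $\lambda$ in an open interval $I\subset(0,\infty)$. Then, for almost every $\lambda\in I$, the conclusion of Theorem~\ref{main} holds with $\lambda j$ in place of $j$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $N\ge3$ and $\kappa>2$. There are $1<q<\frac{N+2}{N-2}$, $0<a<b$ and a locally Lipschitz function $g:[0,1]\times\R\to\R$, decreasing in $r$, such that
\[
a\,s_+^q\le g(r,s)\le b\,s_+^q,\qquad N(\bar g-g)\le\kappa\,\bar g\qquad\text{for all }r\in(0,1],\ s\in\R,
\]
and $u=0$ is the only solution in $H^1_0(B_1)$ of $-\Delta u=g(|x|,u)$.
\end{theorem}

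Thus the alternative (A) or (B) cannot be dropped, and ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{ae}. For the Laplacian, the threshold $\kappa<2$ in (B) cannot be raised. We leave the endpoint $\kappa=2$ open.

\begin{remark}
The hypotheses of \cite[Theorem 1.2]{S1} imply \eqref{j1}--\eqref{g2}, the mountain pass geometry and (A), with $p=2$. Here the two joint conditions of \cite{S1} are read with the Ambrosetti--Rabinowitz exponent $\mu$, although they are printed with the growth exponent of $g$. The distinction matters. For $N=3$, the pair $j=(1+s^2)t^2$, $g=\eps|s|s$ meets the printed conditions with growth exponent $5$ and $\mu=3$, yet testing with $u$ excludes nontrivial bounded solutions when $\eps$ is small.
\end{remark}

\begin{remark}
Theorem~\ref{main} applies to $N=3$, $p=2$, $j=t^2+t^3\sin^2s$ and $G=s^4$. This integrand violates the upper bound, the natural growth condition, the sign condition and the Ambrosetti--Rabinowitz condition of \cite{S1}. Condition (B) also holds for $g=a(|x|)k(s)$, with $a$ positive, bounded and decreasing and $k\ge0$ on $\R^+$, whenever $f$ takes negative values on arbitrarily small balls $B_R$. Indeed $g/\bar g\to1$ as $r\to0$ wherever $k(s)>0$, uniformly in $s$.
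\end{remark}

\section{Tools from symmetrization theory}

Conditions \eqref{j1}--\eqref{g2} are in force from now on. We identify a radial function with its profile, and normalize the measure so that $\int_{B_1}\phi(|x|)\,dx=\int_0^1\phi(r)r^{N-1}dr$. This multiplies $f$ and $c$ by the same constant.

\subsection{Schwarz symmetrization}
Let $u^*$ be the Schwarz symmetrization of $|u|$, and let $\mathcal C$ be the cone of nonnegative, radial, decreasing functions in $\W$. The map $u\mapsto u^*$ is a contraction in $L^{p^*}$ and sends $\W$ to $\mathcal C$. Moreover, the P\'olya--Szeg\H{o} inequality $\int\Psi(|\nabla u^*|)\le\int\Psi(|\nabla u|)$ holds for every convex $\Psi:\R^+\to\R^+$ with $\Psi(0)=0$; see \cite{BS}. The next lemma is known (see \cite{S1} and its references). We prove it because our hypotheses are weaker than the usual ones.

\begin{lemma}\label{symm}
For every $u\in\W$ we have $f(u^*)\le f(u)$.
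\end{lemma}
\begin{proof}
Since $f(|u|)\le f(u)$, we may assume $u\ge0$. For $s$ in a dyadic interval $[a,b)$ of length $2^{-k}$, set
\[
j_k(s,t)=\int_0^t\min_{s'\in[a,b]}j_t(s',\zeta)\,d\zeta .
\]
This is convex in $t$, and $j_k\uparrow j$. Apply the P\'olya--Szeg\H{o} inequality to each function $\min\{(u-a)_+,b-a\}$ and sum. We get $\int j_k(u^*,|\nabla u^*|)\le J(u)$, so $J(u^*)\le J(u)$ by monotone convergence.

If $u$ is bounded, then $\Phi(u)=\int_0^\infty\int_{\{u>s\}}g(|x|,s)\,dx\,ds$. By \eqref{g1}, the inner integral increases when $\{u>s\}$ is replaced by the centered ball of the same measure. Hence $\Phi(u)\le\Phi(u^*)$. The general case follows by truncation and the continuity of $\Phi$.
\end{proof}

\subsection{Lipschitz approximation of curves}
For $L>0$ let
\[
K_L=\{u\in W^{1,\infty}(0,1):u(1)=0,\ 0\le-u'\le L\},\qquad d(u,v)=\int_0^1|u'-v'|\,dr .
\]
The set $K_L$ is convex, has diameter $L$, and embeds continuously in $\W$. Also $\|u-v\|_\infty\le d(u,v)$, and $f$ is finite and continuous on $(K_L,d)$. Given $u$, we always write $t=-u'$.

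The function $j-G$ is convex in $t$ and Lipschitz in $s$ for $(s,t)\in[0,L]^2$. Therefore
\begin{equation}\label{conv}
f((1-\theta)u+\theta v)\le\max\{f(u),f(v)\}+C_L\|u-v\|_\infty\qquad(u,v\in K_L,\ 0\le\theta\le1).
\end{equation}

We pass from $\mathcal C$ to $K_L$ by shearing the graph. This is related to the reparametrizations used in \cite{ASC} to exclude the Lavrentiev phenomenon in one dimension.

\begin{lemma}\label{shear}
For every $\eta>0$ there is a map $T_\eta:\mathcal C\to K_{1/\eta}$ such that:
\begin{itemize}
\item[(a)] $J(T_\eta u)\le J(u)$;
\item[(b)] $T_\eta u\uparrow u$ on $(0,1]$ as $\eta\downarrow0$;
\item[(c)] $T_\eta$ is continuous from the norm of $L^{p^*}(B_1)$ to the uniform norm.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\psi(\rho)=\rho-\eta u(\rho)$ is locally absolutely continuous on $(0,1]$, with $\psi'=1+\eta t\ge1$, $\psi(1)=1$ and $\psi(0+)\le0$. Its inverse $\phi$ is thus defined on $(0,1]$, increasing and $1$-Lipschitz. Set
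\[
T_\eta u(r)=u(\phi(r))=\frac{\phi(r)-r}{\eta}.
\]
Then $T_\eta u\in K_{1/\eta}$, and its slope at $\psi(\rho)$ is $-t(\rho)/(1+\eta t(\rho))$ for a.e.\ $\rho$ with $\psi(\rho)>0$. Since $j(s,\theta t)\le\theta j(s,t)$ for $0\le\theta\le1$ and $\psi(\rho)\le\rho$,
\[
J(T_\eta u)=\int_{\{\psi>0\}}j\Big(u,\frac t{1+\eta t}\Big)(1+\eta t)\,\psi^{N-1}d\rho\le J(u).
\]
Next, $r\le\phi(r)\le r+\eta u(r)$ and $\phi(r)$ decreases as $\eta\downarrow0$. This gives (b).

Finally, the identity $T_\eta u(r)=u(r+\eta T_\eta u(r))$ and monotonicity give
\[
|T_\eta u(r)-T_\eta v(r)|\le\sup_{[r,1]}|u-v|.
\]
The profiles of elements of $\mathcal C$ are monotone, continuous and zero at $1$. So convergence in $L^{p^*}$ within $\mathcal C$ implies uniform convergence on each $[r,1]$ with $r>0$. The uniform Lipschitz bound then yields (c).
\end{proof}

Define
\[
c_L=\inf_{\gamma\in\Gamma_L}\max_{\tau\in[0,1]}f(\gamma(\tau)),\qquad
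\Gamma_L=\{\gamma\in C([0,1],K_L):\gamma(0)=0,\ f(\gamma(1))<0\}.
\]

\begin{proposition}\label{levels}
If $f$ takes a negative value, then $c_L$ is finite for large $L$, and $c_L\downarrow c$ as $L\to\infty$.
\end{proposition}
\begin{proof}
Clearly $c_L$ is decreasing in $L$ and $c_L\ge c$. If $f(v)<0$, Lemmas~\ref{symm} and~\ref{shear} give $f(T_\eta v^*)<0$ for small $\eta$. The segment from $0$ to $T_\eta v^*$ shows that $c_{1/\eta}<\infty$.

Let $\gamma\in\Gamma$ satisfy $\sup f\circ\gamma<b$. The curve $v_\tau=\gamma(\tau)^*$ is continuous in $L^{p^*}$, and $f(v_\tau)\le f(\gamma(\tau))$. By (b), (c) and Dini's theorem, $\|T_\eta v_\tau-v_\tau\|_{p^*}\to0$ uniformly in $\tau$ as $\eta\downarrow0$. Since $\{v_\tau\}$ is compact in $L^{p^*}$, also $\Phi(T_\eta v_\tau)\to\Phi(v_\tau)$ uniformly. By (a), for small $\eta$ the curve $w_\tau=T_\eta v_\tau\in K_{1/\eta}$ satisfies
\[
w_0=0,\qquad f(w_1)<0,\qquad \sup_\tau f(w_\tau)<b.
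\]
This curve is continuous in the uniform norm. By \eqref{conv}, its piecewise affine interpolation on a fine partition of $[0,1]$ is an element of $\Gamma_{1/\eta}$ along which $f<b$. Hence $c_{1/\eta}<b$.
\end{proof}

In particular, restricting to radial curves does not change the level $c$.

\section{Tools from constrained critical point theory}

\subsection{Preliminary notions and results}
For $u\in K_L$ and a Lipschitz function $\varphi$ with $\varphi(1)=0$, let
\[
f'(u)\varphi=\int_0^1\big[-j_t(u,t)\varphi'+(j_s(u,t)-g(r,u))\varphi\big]r^{N-1}dr .
\]
This is the derivative of $f$ along segments of $K_L$. We set
\[
m(u)=\sup_{v\in K_L}f'(u)(u-v)\ge0,
\]
and we call $u$ \emph{critical on $K_L$} if $m(u)=0$.

\begin{lemma}\label{basic}
Fix $L>0$.
\begin{itemize}
\item[(a)] There is an increasing function $\omega$ with $\omega(0+)=0$ such that $|f'(u)\varphi-f'(v)\varphi|\le\omega(d(u,v))$ whenever $u,v\in K_L$ and $|\varphi'|\le L$. Also $|f'(u)\varphi|\le C_L\int_0^1|\varphi'|$. In particular, $u\mapsto f'(u)u$ is uniformly continuous on $K_L$.
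\item[(b)] $f$ has a minimum on each nonempty subset of $K_L$ that is closed under uniform convergence.
\item[(c)] If $m(u_h)\to0$, a subsequence of $(u_h)$ converges in $(K_L,d)$ to a critical point on $K_L$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $d=d(u,v)$. Then $|u-v|\le d$, and $|u'-v'|\le\sqrt d$ outside a set of measure at most $\sqrt d$. The functions $j_s,j_t$ are bounded and uniformly continuous on $[0,L]^2$. The modulus of continuity of $g(r,\cdot)$ on $[0,L]$ tends to zero in $L^1(0,1)$ by dominated convergence. The claims follow.

(b) Every sequence in $K_L$ has a subsequence with $u_h\to u\in K_L$ uniformly and $t_h\to t$ weakly$^*$ in $L^\infty$. By convexity,
\[
f(u_h)\ge f(u)+\int_0^1j_t(u,t)(t_h-t)r^{N-1}dr-C_L\|u_h-u\|_\infty=f(u)+o(1).
\]

(c) Along such a subsequence,
\[
m(u_h)\ge f'(u_h)(u_h-u)=\int_0^1\big(j_t(u,t_h)-j_t(u,t)\big)(t_h-t)r^{N-1}dr+o(1).
\]
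The integrand is nonnegative and $j_t(s,\cdot)$ is strictly increasing. Hence $t_h\to t$ a.e.\ along a further subsequence, and $d(u_h,u)\to0$. By (a), $m(u)=0$.
\end{proof}

\subsection{A localized minimax principle}
The following is a version on $K_L$ of a standard deformation argument.

\begin{lemma}\label{loc}
Let $0<c_L<\infty$ and let $Z\subset K_L$ be closed. Suppose that for every $\eps>0$ there is $\gamma\in\Gamma_L$ such that $\max f\circ\gamma\le c_L+\eps$ and $\gamma(\tau)\in Z$ whenever $f(\gamma(\tau))\ge c_L$. Then $Z$ contains a critical point $u$ on $K_L$ with $f(u)=c_L$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{basic}(c), there are $\eps_0,\eta>0$ such that $m(u)>\eta$ for all $u\in Z$ with $c_L\le f(u)\le c_L+\eps_0$. Choose $\theta\in(0,1)$ with $\omega(\theta L)\le\eta/2$, and take $\gamma$ as in the statement with $\eps<\min\{\eps_0,\theta\eta/2\}$.

The set $E=\{\tau:f(\gamma(\tau))\ge c_L\}$ is a compact subset of $(0,1)$. It is covered by finitely many open intervals $U_i\subset(0,1)$, each with some $v_i\in K_L$ such that $f'(\gamma(\tau))(\gamma(\tau)-v_i)>\eta$ for $\tau\in U_i$. Choose continuous $\chi_i\ge0$, supported in $U_i$, such that $\chi=\sum\chi_i$ is at most $1$ and equals $1$ on $E$. The curve
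\[
\tilde\gamma=\gamma+\theta\sum_i\chi_i\,(v_i-\gamma)
\]
belongs to $\Gamma_L$, and $d(\tilde\gamma,\gamma)\le\theta L$. Lemma~\ref{basic}(a) gives $f(\tilde\gamma)\le f(\gamma)-\theta\chi\eta/2$. Thus $\max f\circ\tilde\gamma<c_L$, a contradiction.
\end{proof}

\subsection{Selection of critical points}
In this subsection $f$ has the mountain pass geometry, and $R\in(0,1]$ is such that $f(v)<0$ for some $v\in W^{1,p}_0(B_R)$. For small $\eta$, the function $T_\eta v^*$ has negative energy and vanishes for $r\ge R$. Extending it by zero and translating its profile slightly to the left, we find $L_0>0$, $R_0\in(0,R)$ and $z\in K_{L_0}$ with
\[
f(z)<0,\qquad z=0\ \text{ on }[R_0,1].
\]
Set $M_0=z(0)>0$. The next lemma replaces superlinearity at infinity.

\begin{lemma}\label{lattice}
Let $L\ge L_0$ and $\gamma\in\Gamma_L$. There is $\tilde\gamma\in\Gamma_L$ such that $\max f\circ\tilde\gamma\le\max f\circ\gamma$ and $\tilde\gamma(\tau)(R_0)\le M_0$ for all $\tau$.
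\end{lemma}
\begin{proof}
Let $w$ minimize $f$ on $\{v\in K_L:v\le z\}$, as allowed by Lemma~\ref{basic}(b). Then $f(w)<0$. For $u\in K_L$, the functions $u\vee w=\max\{u,w\}$ and $u\wedge w=\min\{u,w\}$ belong to $K_L$, and
\[
f(u\vee w)+f(u\wedge w)=f(u)+f(w).
\]
Since $f(u\wedge w)\ge f(w)$, we obtain $f(u\vee w)\le f(u)$. The map $u\mapsto u\vee w$ is continuous for $d$, because the positive part is continuous in $W^{1,1}(0,1)$.

If $\gamma(\tau)(R_0)<M_0$ for all $\tau$, take $\tilde\gamma=\gamma$. Otherwise let $\tau_0$ be the first time at which $\gamma(\tau_0)(R_0)=M_0$. Since $\gamma(\tau_0)$ is decreasing, $\gamma(\tau_0)\ge z\ge w$. Follow $\gamma$ from time $0$ to time $\tau_0$, and then follow $\gamma(\tau)\vee w$ as $\tau$ goes back from $\tau_0$ to $0$. This continuous curve joins $0$ to $w$. It has the required properties, since $w(R_0)=0$.
\end{proof}

We now apply the monotonicity trick \cite{St,Je}, with the Lipschitz constant as the parameter.

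\begin{theorem}\label{select}
There are arbitrarily large $L$ for which $f$ has a critical point $u$ on $K_L$ with
\begin{equation}\label{sel}
f(u)=c_L,\qquad u(R_0)\le2M_0,\qquad f'(u)u\ge-3 .
\end{equation}
\end{theorem}
\begin{proof}
The function $\ell\mapsto c_{\exp\ell}$ is decreasing and bounded on a half-line, so its derivative is integrable there. Hence there are arbitrarily large $L=e^\ell>L_0$ at which this derivative exists and exceeds $-1/2$. Fix such an $L$. For all small $\eps>0$ we have $c_{Le^{-\eps}}<c_L+\eps/2$. By Lemma~\ref{lattice}, there is $\gamma\in\Gamma_{Le^{-\eps}}$ with
\[
\max f\circ\gamma\le c_L+\eps/2,\qquad\gamma(\tau)(R_0)\le M_0\quad\text{for all }\tau .
\]
Write $n(u)=f'(u)u$, so that $\frac{d}{d\theta}f(e^\theta u)=n(e^\theta u)$. By Lemma~\ref{basic}(a), for small $\eps$ we have $e^\eps\le2$ and
\[
|n(e^\theta u)-n(u)|\le1\qquad\text{for }u\in K_{Le^{-\eps}},\ 0\le\theta\le\eps .
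\]
Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Define
\[
\tilde\gamma(\tau)=e^{\eps\chi(n(\gamma(\tau)))}\gamma(\tau)\in K_L .
\]
Then $f\circ\tilde\gamma\le f\circ\gamma$, so $\tilde\gamma\in\Gamma_L$, and $\tilde\gamma(\tau)(R_0)\le2M_0$. If $n(\gamma(\tau))\le-2$, then $f(\tilde\gamma(\tau))\le f(\gamma(\tau))-\eps<c_L$. Consequently $f(\tilde\gamma(\tau))\ge c_L$ implies $n(\tilde\gamma(\tau))\ge-3$. Apply Lemma~\ref{loc} with $Z=\{u\in K_L:u(R_0)\le2M_0,\ n(u)\ge-3\}$.
\end{proof}

\section{Proofs of the main results}

\subsection{Some preliminary lemmas}
For $u\in K_L$ we define the flux $\sigma$ and the energy function $H$ by
\[
\sigma(r)=r^{1-N}\int_0^r\big(g(\rho,u)-j_s(u,t)\big)\rho^{N-1}d\rho,\qquad H=\sigma t-j(u,t).
\]
We have $|\sigma(r)|\le C_Lr$ and $\sigma'=g-j_s-(N-1)\sigma/r$, so $\sigma$ is Lipschitz on $[0,1]$. Integration by parts gives
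\begin{equation}\label{der}
f'(u)\varphi=\int_0^1\big(j_t(u,t)-\sigma\big)(-\varphi')\,r^{N-1}dr .
\end{equation}

\begin{lemma}\label{struct}
Let $u$ be critical on $K_L$. Then $t$ is continuous on $[0,1]$, $t(0)=0$, and $\sigma\ge j_t(u,t)$ with equality where $t<L$. The function $H$ is Lipschitz, $H(0)=0$, and
\begin{gather}
H\ge\sigma\zeta-j(u,\zeta)\quad\text{for all }\zeta\in[0,L],\qquad\text{in particular }H\ge0,\label{max}\\
H'=g(r,u)\,t-\frac{N-1}{r}\,\sigma t\quad\text{a.e.}\label{ham}
\end{gather}
If $\max t<L$, then $u\in C^1(\overline{B_1})$ is a distributional solution of \eqref{P}.
\end{lemma}
\begin{proof}
Let $T(s,y)$ be the unique maximizer of $\zeta\mapsto y\zeta-j(s,\zeta)$ on $[0,L]$, and let $h(s,y)$ be the maximum. Then $T$ is continuous, and $h$ is of class $C^1$ with $h_y=T$ and $h_s=-j_s(s,T)$.

As $v$ ranges over $K_L$, $-v'$ ranges over all measurable functions with values in $[0,L]$. So \eqref{der}, criticality and convexity give $t=T(u,\sigma)$ a.e. Hence $t$ has a continuous representative, $t(0)=0$, $H=h(u,\sigma)$, and \eqref{max} holds. By the chain rule,
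\[
H'=h_su'+h_y\sigma'=j_st+t\Big(g-j_s-\frac{N-1}r\sigma\Big),
\]
which is \eqref{ham}. Moreover, $\sigma=j_t(u,t)$ where $0<t<L$, $\sigma\ge j_t(u,L)$ where $t=L$, and $t=0$ exactly where $\sigma\le0$.

We claim that $\sigma\ge0$. Otherwise, let $(a,b)$ be a component of $\{r\in(0,1):\sigma(r)<0\}$. Then $\sigma(a)=0$, and $u$ equals a constant $\bar s$ on $(a,b)$. Since $j_s(\bar s,0)=0$,
\[
r^{N-1}\sigma(r)=\int_a^rg(\rho,\bar s)\rho^{N-1}d\rho<0\qquad\text{for }a<r<b .
\]
As $g(\cdot,\bar s)$ is decreasing, it must be negative throughout $(a,b)$. So $\sigma(b)<0$, which forces $b=1$ and $\bar s=0$. This contradicts $g(\cdot,0)=0$, and the claim is proved.

If $\max t<L$, then $\sigma=j_t(u,t)$ everywhere. The field $-j_t(u,|\nabla u|)\nabla u/|\nabla u|$, taken to be $0$ where $\nabla u=0$, is then the Lipschitz field $\sigma(|x|)x/|x|$. Its divergence is $r^{1-N}(r^{N-1}\sigma)'=g-j_s$. Finally, $u\in C^1(\overline{B_1})$ because $t$ is continuous and $t(0)=0$.
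\end{proof}

\begin{lemma}\label{compact}
Let $L_h\to\infty$ and let $u_h$ be critical on $K_{L_h}$. If $f(u_h)\to c$ and $\|\nabla u_h\|_p$ is bounded, then the conclusion of Theorem~\ref{main} holds.
\end{lemma}
\begin{proof}
We drop the index $h$, assume $L\ge1$, and write $M=u(0)$. Constants $C$ do not depend on $h$. Let $g_0(s)=\lim_{r\downarrow0}g(r,s)=\sup_rg(r,s)$ for $s\ge0$. Then
\[
G_0(s):=\int_0^sg_0(\zeta)\,d\zeta=\lim_{r\downarrow0}G(r,s)=o(s^{p^*})\qquad\text{as }s\to\infty.
\]
Integrating \eqref{ham} and using $H(1)\ge0$, we get
\[
(N-1)\int_0^1\frac{\sigma t}{r}\,dr\le\int_0^1g_0(u)\,t\,dr=G_0(M).
\]
Now $\sigma t\ge j(u,t)\ge0$, so \eqref{j2} gives $\int_{\{t\ge1\}}t^p\,dr/r\le CG_0(M)$. For $\rho\in(0,1)$, we split $M=\int_0^1t\,dr$ over the sets $\{t<1\}$, $\{t\ge1,\ r<\rho\}$ and $\{t\ge 1,\ r>\rho\}$. H\"older's inequality yields
\[
M\le1+C\,G_0(M)^{1/p}\rho+C\,\|\nabla u\|_p\,\rho^{-(N-p)/p}.
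\]
Suppose that $M\to\infty$ along a subsequence. Take $\rho=\Lambda M^{-p/(N-p)}$, with $\Lambda$ fixed and so large that the last term is at most $M/2$. The middle term is $o(M)$, which is absurd. Hence $M\le C$.

It follows from \eqref{ham} that $H\le C\int_0^1t\,dr\le C$. Then \eqref{max} with $\zeta=1$ gives $\sigma\le C$. Since $\alpha_0t^p\le\sigma t$ where $t\ge1$, we conclude that $t\le L_*$ for some $L_*$ independent of $h$.

For large $h$, the function $u_h\in K_{L_*}$ is therefore critical on $K_{L_*+1}$. By Lemma~\ref{basic}(c), a subsequence converges to some $u\in K_{L_*}$ which is critical on $K_{L_*+1}$, and $f(u)=c$. By Lemma~\ref{struct}, $u$ solves \eqref{P}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} concluded}
In case (A), set $R=1$. Let $u$ be the critical point on $K_L$ given by Theorem~\ref{select}, with $L$ large. By Proposition~\ref{levels} and Lemma~\ref{compact}, it suffices to bound $\|\nabla u\|_p$ independently of $L$. By \eqref{j2}, a bound on $J(u)$ is also enough. Constants $C$ below do not depend on $L$. Note that $0<f(u)\le c+1$.

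Set $s_1=\max\{s_0,2M_0\}+1$. Where $u\le s_1$, the functions $g$, $\bar g$ and $G$ evaluated at $(r,u(r))$ are bounded by $C$, and $\int_{\{u\le s_1\}}t\,dr\le s_1$.

By \eqref{sel}, there is $r_1\in[R_0,1]$ with $t(r_1)\le2M_0/(1-R_0)<L$. At this point $H=tj_t-j\le C$. Since $H'\le Ct$ on $[r_1,1]$, we get
\begin{equation}\label{bdry}
H(1)\le C .
\end{equation}

\smallskip\noindent{\bf Case (B).}
From \eqref{ham} we have $(r^NH)'=(\sigma t-Nj+rgt)\,r^{N-1}$. Also $G(\rho,u(\rho))=\int_\rho^1g(\rho,u(r))t(r)\,dr$ for a.e.\ $\rho$, so Fubini's theorem gives
\begin{equation}\label{fub}
N\Phi(u)=\int_0^1\bar g(r,u)\,t\,r^Ndr .
\end{equation}
Together these give the Pohozaev identity
\[
\int_0^1\sigma t\,r^{N-1}dr=H(1)+Nf(u)+\int_0^1\big(\bar g(r,u)-g(r,u)\big)\,t\,r^Ndr .
\]
Where $u>s_1$ we have $r<R_0<R$, so \eqref{B} applies. The set $\{u\le s_1\}$ contributes a bounded amount both to the last integral and to \eqref{fub}. Hence the last integral is at most $\kappa\Phi(u)+C$, and $\Phi(u)\le J(u)$ because $f(u)>0$. On the other hand, $\sigma t\ge tj_t\ge\nu j-C$. With \eqref{bdry} we obtain
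\[
\nu J(u)\le\kappa J(u)+C,
\]
so $J(u)\le C$.

\smallskip\noindent{\bf Case (A).}
If $u(0)\le s_1+1$, then $J(u)=f(u)+\Phi(u)\le C$. Otherwise choose $\rho\in(0,1)$ with $u(\rho)=s_1$. Then $L\rho\ge u(0)-u(\rho)>1$.

We first bound the flux through $\partial B_\rho$. On $[\rho,1]$, condition (A) gives $j(u,1/\rho)\le\Lambda:=C\rho^{-N}$, and we may assume $\Lambda\ge1$. Taking $\zeta=1/\rho$ in \eqref{max}, we find $\sigma\le\rho(H+\Lambda)$ on $[\rho,1]$. By \eqref{ham},
\[
H'\ge-Ct\,(H+\Lambda)\qquad\text{on }[\rho,1].
\]
Since $\int_\rho^1t\,dr=s_1$, this and \eqref{bdry} give $H(\rho)+\Lambda\le e^{Cs_1}(H(1)+\Lambda)\le C\rho^{-N}$. Therefore
\begin{equation}\label{flux}
\rho^{N-1}\sigma(\rho)\le\rho^N\big(H(\rho)+\Lambda\big)\le C .
\end{equation}
Now multiply $(r^{N-1}\sigma)'=(g-j_s)r^{N-1}$ by $u$ and integrate over $(0,\rho)$:
\[
\int_0^\rho(tj_t+uj_s-ug)\,r^{N-1}dr=-s_1\rho^{N-1}\sigma(\rho)-\int_0^\rho(\sigma-j_t)\,t\,r^{N-1}dr .
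\]
As $\sigma\ge j_t$, formulas \eqref{der} and \eqref{sel} show that the last integral is at most $-f'(u)u\le3$. By \eqref{flux}, the left-hand side is thus at least $-C$. We insert this in the identity
\[
\mu(j-G)=(\mu j-uj_s-tj_t)+(ug-\mu G)+(tj_t+uj_s-ug).
\]
Since $u\ge s_0$ on $(0,\rho)$, condition (A) gives
\[
\mu\int_0^\rho(j-G)\,r^{N-1}dr\ge\delta\int_0^\rho t^p\,r^{N-1}dr-C .
\]
On $(\rho,1)$ we have $j-G\ge\alpha_0t^p-C$. Adding the two contributions,
\[
\mu(c+1)\ge\mu f(u)\ge\min\{\delta,\mu\alpha_0\}\,\|\nabla u\|_p^p-C .
\]
This is the required bound. \qed

\subsection{Proof of Theorem~\ref{ae}}
Denote by $c(\lambda)$, $c_L(\lambda)$ and $\Gamma_L(\lambda)$ the objects associated with $f_\lambda$. Since $J\ge0$, the classes $\Gamma_L(\lambda)$ shrink and the levels increase as $\lambda$ increases. Fix $[a,b]\subset I$. By Proposition~\ref{levels}, for all large integers $L$,
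\[
0<c_L(\lambda)\le c(b)+1\quad\text{on }[a,b],\qquad\text{hence}\qquad\int_a^bc_L'(\lambda)\,d\lambda\le c(b)+1 .
\]
By Fatou's lemma, for a.e.\ $\lambda\in(a,b)$ there are $D>0$ and integers $L_h\to\infty$ such that $c_{L_h}'(\lambda)$ exists and is less than $D$.

Fix such a $\lambda$ and let $L=L_h$. For all small $\eps>0$ there is $\gamma\in\Gamma_L(\lambda+\eps)\subset\Gamma_L(\lambda)$ with
\[
f_\lambda(\gamma(\tau))+\eps J(\gamma(\tau))\le c_L(\lambda)+D\eps\qquad\text{for all }\tau .
\]
Thus $\max f_\lambda\circ\gamma\le c_L(\lambda)+D\eps$, and $J(\gamma(\tau))\le D$ whenever $f_\lambda(\gamma(\tau))\ge c_L(\lambda)$. Lemma~\ref{loc}, with $Z=\{u\in K_L:J(u)\le D\}$, gives a critical point $u_h$ of $f_\lambda$ on $K_{L_h}$ at level $c_{L_h}(\lambda)$ with $J(u_h)\le D$. Proposition~\ref{levels} and Lemma~\ref{compact}, applied to $\lambda j$, finish the proof. \qed

\subsection{Proof of Theorem~\ref{sharp}}
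Let $\frac{N-2}2<\beta<N-2$ and $q=1+2/\beta$, so that $1<q<\frac{N+2}{N-2}$. Define
\[
g(r,s)=\beta\,s_+^q\Big[N-(\beta+2)\min\big\{1,\ r^2s_+^{2/\beta}\big\}\Big].
\]
This function is locally Lipschitz and decreasing in $r$. It lies between $\beta(N-2-\beta)s_+^q$ and $\beta Ns_+^q$.

Fix $s>0$ and put $y=r^2s^{2/\beta}$. For $y\le1$ we have $\bar g=\beta s^q\big[N-\frac{N(\beta+2)}{N+2}\,y\big]$, and so
\[
\frac{N(\bar g-g)}{\bar g}=\frac{2(\beta+2)y}{N+2-(\beta+2)y}\le\frac{2(\beta+2)}{N-\beta}.
\]
For $y\ge1$, $g$ is constant in $r$ while $\bar g$ decreases, so the same bound holds. This bound tends to $2$ as $\beta\downarrow\frac{N-2}2$. We fix $\beta$ so that it is at most $\kappa$.

For $\eps>0$ let $U_\eps(r)=(\eps+r^2)^{-\beta/2}$. (Profiles of this form appear in \cite{LN} as explicit solutions of an autonomous equation with two powers.) We have $U_\eps^q=(\eps+r^2)^{-\beta/2-1}$ and $r^2U_\eps^{2/\beta}=r^2/(\eps+r^2)<1$. Hence
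\[
-\Delta U_\eps=\beta(\eps+r^2)^{-\beta/2-1}\Big[N-(\beta+2)\frac{r^2}{\eps+r^2}\Big]=g(r,U_\eps).
\]

Suppose now that $u\in H^1_0(B_1)$ is a nontrivial solution. Since $q$ is subcritical and $g$ is locally Lipschitz, standard regularity theory gives $u\in C^2(\overline{B_1})$. Since $g\ge0$, we have $u>0$ in $B_1$. By the Gidas--Ni--Nirenberg theorem \cite{GNN,BN}, positive classical solutions of the Dirichlet problem for $-\Delta u=g(|x|,u)$ in a ball are radial when $g$ is locally Lipschitz and decreasing in $|x|$. So $u$ is radial.

Choose $\eps$ with $U_\eps(0)=u(0)$. Both $u$ and $U_\eps$ solve
\[
v(r)=u(0)-\int_0^r\rho^{1-N}\int_0^\rho g(\zeta,v(\zeta))\,\zeta^{N-1}d\zeta\,d\rho .
\]
By Gronwall's inequality they coincide on $[0,1]$. This is impossible, because $u(1)=0<U_\eps(1)$. \qed

\begin{thebibliography}{99}
\bibitem{ASC} G. Alberti, F. Serra Cassano, Non-occurrence of gap for one-dimensional autonomous functionals, in \emph{Calculus of Variations, Homogenization and Continuum Mechanics}, World Scientific, 1994, 1--17.
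\bibitem{AR} A. Ambrosetti, P. H. Rabinowitz, Dual variational methods in critical point theory and applications, \emph{J. Funct. Anal.} 14 (1973), 349--381.
\bibitem{ABO} D. Arcoya, L. Boccardo, L. Orsina, Existence of critical points for some noncoercive functionals, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 437--457.
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{BNW} D. Bonheure, B. Noris, T. Weth, Increasing radial solutions for Neumann problems without growth restrictions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 573--588.
\bibitem{BS} F. Brock, A. Yu. Solynin, An approach to symmetrization via polarization, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, \emph{J. Math. Pures Appl.} 61 (1982), 41--63.
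\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.
\bibitem{Je} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.
\bibitem{LSZ} Z. Li, Y. Shen, Y. Zhang, An application of nonsmooth critical point theory, \emph{Topol. Methods Nonlinear Anal.} 35 (2010), 203--219.
\bibitem{LN} C.-S. Lin, W.-M. Ni, A counterexample to the nodal domain conjecture and a related semilinear equation, \emph{Proc. Amer. Math. Soc.} 102 (1988), 271--277.
\bibitem{MS} O. H. Miyagaki, M. A. S. Souto, Superlinear problems without Ambrosetti and Rabinowitz growth condition, \emph{J. Differential Equations} 245 (2008), 3628--3638.
\bibitem{PS1} B. Pellacci, M. Squassina, Unbounded critical points for a class of lower semicontinuous functionals, \emph{J. Differential Equations} 201 (2004), 25--62.
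\bibitem{PS2} B. Pellacci, M. Squassina, Mountain pass solutions for quasi-linear equations via a monotonicity trick, arXiv:1103.0163.
\bibitem{SZ} M. Schechter, W. Zou, Superlinear problems, \emph{Pacific J. Math.} 214 (2004), 145--160.
\bibitem{ST} E. Serra, P. Tilli, Monotonicity constraints and supercritical Neumann problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 63--74.
\bibitem{S1} M. Squassina, Radial symmetry of minimax critical points for nonsmooth functionals, arXiv:0911.1333.
\bibitem{S2} M. Squassina, On Struwe--Jeanjean--Toland monotonicity trick, arXiv:1010.5410.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.
\bibitem{Sz} A. Szulkin, Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986), 77--109.
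\bibitem{VS} J. Van Schaftingen, Symmetrization and minimax principles, \emph{Commun. Contemp. Math.} 7 (2005), 463--481.
\end{thebibliography}

\end{document}
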